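\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Freiheitssatz for right-symmetric algebras]{A short proof of the Freiheitssatz for right-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any field, of the Freiheitssatz for right-symmetric algebras and of the decidability of the word problem in the case of one relation. The relation is solved by Hensel lifting in an explicit algebra of formal vector fields. The only result we quote is the Poincar\'e--Birkhoff--Witt theorem for Lie algebras. It also yields short proofs that subalgebras with two generators in a free right-symmetric algebra are free and that automorphisms in rank two are tame.
\end{abstract}

\maketitle

\section{Introduction}

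Suppose that a group is given by one cyclically reduced relator, and delete a generator which occurs in this relator. W.~Magnus \cite{Magnus} showed that the remaining generators are free. This statement is known as the Freiheitssatz. Its analogue for Lie algebras is due to A.~I.~Shirshov \cite{Shirshov}, and its analogue for associative algebras of characteristic zero is due to L.~Makar-Limanov \cite{ML}.

Let $k$ be any field. A $k$-algebra is \emph{right-symmetric}, or \emph{pre-Lie}, if the associator $(a,b,c)=(ab)c-a(bc)$ obeys the law
\begin{equation}\label{rs}
(a,b,c)=(a,c,b).
\end{equation}
The commutator $[a,b]=ab-ba$ is then a Lie bracket.

D.~Kozybaev, L.~Makar-Limanov and U.~Umirbaev \cite{KMU} established the Freiheitssatz for these algebras and solved the word problem for one relation. They start from D.~Segal's basis of the free algebra \cite{Segal}, determine how leading words behave under multiplication, and then treat, case by case, the ways in which two consequences of the relation can have the same leading word. L.~A.~Bokut, Y.~Chen and Y.~Li \cite{BCL} developed a general Composition--Diamond lemma for right-symmetric algebras. Y.~Li, Q.~Mo and X.~Zhao \cite{LMZ} carried the argument of \cite{KMU} over to brace algebras, which gives another proof in characteristic zero.

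In this paper we prove the two theorems without a basis of the free algebra, an ordering of words, or an analysis of overlaps. Instead we solve the equation $f=0$. Its highest homogeneous part $\widehat f$ has a tautological zero in a graded quotient $L$ of the free algebra. We embed $L$ into an algebra $W$ of vector fields, in which the linearization of $\widehat f$ at this zero is surjective. The reason for surjectivity is that the enveloping algebra of a Lie algebra has no zero divisors. Hensel lifting then turns the zero of $\widehat f$ into a zero of $f$, and both theorems follow.

Several ingredients are known. Proving a Freiheitssatz by solving an equation goes back to \cite{ML}. Makar-Limanov and Umirbaev \cite{MU1,MU2} did this with power series solutions of differential equations, for Poisson and Novikov algebras of characteristic zero. The dual of an enveloping algebra is a classical object \cite[\S2.7]{Dixmier}, and the product in $W$ is that of an action left-symmetric algebroid \cite{LSBC}, see also \cite{CLL}. Giving the last variable a large weight is a variant of a substitution used in \cite{KMU}. What we believe to be new is the proof of Lemmas \ref{onto} and \ref{key}.

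It is also shown in \cite{KMU} that subalgebras with two generators in a free right-symmetric algebra are free and that automorphisms in rank two are tame. In characteristic zero V.~Dotsenko and U.~Umirbaev \cite{DU} have since removed the restriction on the number of generators. For completeness we include short proofs of the two statements of \cite{KMU} over any field.

The algebra $W$ is constructed in Section 2. Section 3 contains the solution of the word problem and the Freiheitssatz. Section 4, on which these proofs do not depend, deals with subalgebras and automorphisms.

\section{An algebra of formal vector fields}

For a right-symmetric algebra $B$ let $U(B)$ be the universal enveloping algebra of its commutator Lie algebra. Thus $U(B)$ is the associative algebra with unit generated by symbols $R_b$, linear in $b\in B$, subject to
\[
R_bR_c-R_cR_b=R_{[b,c]}.
\]
By \eqref{rs}, the rule $aR_b=ab$ makes $B$ a right $U(B)$-module. The Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[Ch.~V]{Jacobson} says that the ordered monomials in the $R_b$, where $b$ runs over an ordered basis of $B$, form a basis of $U(B)$. The graded algebra associated with the filtration by length is therefore a polynomial algebra, and \emph{$U(B)$ has no zero divisors}.

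\begin{rem}\label{low}
Let $B$ be graded by positive integers, and let $J$ be a homogeneous ideal lying in degrees $\geq d$. Then $U(B)\to U(B/J)$ is injective in degrees $<d$, because its kernel is generated by the $R_b$ with $b\in J$.
\end{rem}

Let $L^+$ be a right-symmetric algebra and let $L=k\oplus L^+$ be obtained by adjoining a unit. The algebra $L$ is again right-symmetric, since associators involving $1$ vanish. Put
\[
U=U(L^+),\qquad C=\operatorname{Hom}_k(U,k).
\]
The coproduct $\Delta(R_b)=R_b\otimes1+1\otimes R_b$ of $U$ is coassociative and cocommutative. Hence $C$ is an associative and commutative algebra under $\alpha\beta=(\alpha\otimes\beta)\circ\Delta$, and its unit is the counit $\varepsilon$ of $U$. It is also a right $U$-module:
\[
(\alpha\cdot p)(u)=\alpha(pu),\qquad \alpha\in C,\quad p,u\in U.
\]
Write $\alpha^b=\alpha\cdot R_b$ for $b\in L^+$, and extend this notation linearly to $b\in L$ by $\alpha^1=0$. Then
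\begin{equation}\label{act}
(\alpha\beta)^b=\alpha^b\beta+\alpha\beta^b,\qquad
(\alpha^b)^c-(\alpha^c)^b=\alpha^{[b,c]},\qquad \varepsilon^b=0 .
\end{equation}
The first equality holds because $\Delta(R_bu)=\Delta(R_b)\Delta(u)$, and the other two are immediate. One may think of $C$ as the functions on a formal group and of $\alpha^b$ as a derivative. The next lemma then says that invariant linear differential equations are solvable.

\begin{lm}\label{div}
If $0\neq p\in U$, then $C\cdot p=C$.
\end{lm}

\begin{proof}
Let $\beta\in C$. Since $u\mapsto pu$ is injective, the formula $\alpha(pu)=\beta(u)$ defines a linear function on $pU$. Any linear extension $\alpha$ of it to $U$ satisfies $\alpha\cdot p=\beta$.
\end{proof}

Define a product on $W=C\otimes L$ by
\begin{equation}\label{prod}
(\alpha\otimes a)(\beta\otimes b)=\alpha\beta\otimes ab+\alpha^b\beta\otimes a .
\end{equation}

\begin{lm}\label{W}
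The algebra $W$ is right-symmetric with unit $\varepsilon\otimes1$, and the map $a\mapsto\varepsilon\otimes a$ embeds $L$ into $W$.
\end{lm}

\begin{proof}
For $P=\alpha\otimes a$, $Q=\beta\otimes b$ and $T=\gamma\otimes c$ we have
\begin{align*}
(PQ)T&=\alpha\beta\gamma\otimes(ab)c+(\alpha^c\beta+\alpha\beta^c)\gamma\otimes ab+\alpha^b\beta\gamma\otimes ac\\
&\qquad+\big((\alpha^b)^c\beta+\alpha^b\beta^c\big)\gamma\otimes a,\\
P(QT)&=\alpha\beta\gamma\otimes a(bc)+\alpha\beta^c\gamma\otimes ab+(\alpha^{bc}\beta+\alpha^b\beta^c)\gamma\otimes a .
\end{align*}
Hence
\[
(P,Q,T)=\beta\gamma\Big(\alpha\otimes(a,b,c)+\alpha^c\otimes ab+\alpha^b\otimes ac+\big((\alpha^b)^c-\alpha^{bc}\big)\otimes a\Big),
\]
which is symmetric in $Q$ and $T$ by \eqref{rs} and \eqref{act}. The other claims follow from $\alpha^1=0$ and $\varepsilon^b=0$.
\end{proof}

From now on we identify $L$ with $\varepsilon\otimes L$.

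\section{Algebras with one defining relation}

Let $A^+$ be the free right-symmetric algebra without unit on $x_1,\dots,x_n$, and let
\[
A=RS\langle x_1,\dots,x_n\rangle=k\oplus A^+
\]
be the free algebra with unit. We write $(f)$ for the ideal of $A$ generated by $f$. An element of $A^+$ generates the same ideal in $A^+$ as in $A$, so the results below cover algebras without unit as well.

Assign arbitrary positive integer degrees $d_1,\dots,d_n$ to the variables. This gives a grading $A=\bigoplus_{m\geq0}A_m$ with $A_0=k$. For $g\neq0$ let $d(g)$ be its degree and $\widehat g$ its highest homogeneous part.

Fix $f\in A\setminus k$ and an integer $N\geq d=d(f)$. Put
\[
J=(\widehat f\,)+\bigoplus_{m>N}A_m,\qquad L=A/J=L_0\oplus L_1\oplus\dots\oplus L_N ,
\]
and let $U$, $C$, $W$ be constructed from $L=k\oplus A^+/J$ as in Section 2. Denote the image of $x_j$ in $L\subseteq W$ by $\xi_j$, so that the image of $g\in A$ is $g(\xi)$. For $v\in W$ let $\partial_ig(v)$ be the coefficient of $t$ in
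\[
g(\xi_1,\dots,\xi_i+tv,\dots,\xi_n)\in W[t].
\]
It is linear in $g$ and in $v$. Moreover $\partial_ix_j(v)=\delta_{ij}v$ and
\begin{equation}\label{leib}
\partial_i(gh)(v)=\partial_ig(v)\,h(\xi)+g(\xi)\,\partial_ih(v).
\end{equation}

\begin{lm}\label{onto}
The map $\partial_i\widehat f:W\to W$ is surjective for some $i$.
\end{lm}

\begin{proof}
Every nonempty nonassociative word has the form $x_jR_{b_1}\cdots R_{b_r}$, where $r\geq0$ and $b_1,\dots,b_r$ are nonempty words. Hence
\[
\widehat f=x_1p_1+\dots+x_np_n,
\]
where $p_j\in U(A^+)$ is homogeneous of degree $d-d_j<d$. Choose $i$ with $p_i\neq0$. By Remark \ref{low}, the image $p$ of $p_i$ in $U$ is not zero.

Put $W_m=C\otimes\bigoplus_{s\geq m}L_s$. For $\alpha\in C$, $a\in L_m$ and $b\in L^+$, formula \eqref{prod} gives
\[
b(\alpha\otimes a)\equiv0,\qquad (\alpha\otimes a)b\equiv(\alpha\cdot R_b)\otimes a\pmod{W_{m+1}} .
\]
In particular $bW_m\subseteq W_{m+1}$ and $W_mb\subseteq W_m$ for all $m$. By \eqref{leib} and induction on the length of a word $g=x_jR_{b_1}\cdots R_{b_r}$ we obtain
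\[
\partial_ig(\alpha\otimes a)\equiv\delta_{ij}\,\big(\alpha\cdot R_{b_1(\xi)}\cdots R_{b_r(\xi)}\big)\otimes a\pmod{W_{m+1}} ,
\]
since the second summand of \eqref{leib} lies in $W_{m+1}$ at each step. Therefore
\[
\partial_i\widehat f(\alpha\otimes a)\equiv(\alpha\cdot p)\otimes a\pmod{W_{m+1}} .
\]
Now Lemma \ref{div} shows that $W_m\subseteq\partial_i\widehat f(W)+W_{m+1}$ for every $m$. As $W_0=W$ and $W_{N+1}=0$, the map is surjective.
\end{proof}

\begin{lm}\label{key}
If $f\in A\setminus k$ and $0\neq h\in(f)$, then $\widehat h\in(\widehat f\,)$.
\end{lm}

\begin{proof}
Take $N\geq d(h)$ in the construction above, and take $i$ from Lemma \ref{onto}. Let $f=f_0+\dots+f_d$ with $f_s\in A_s$. For a power series $w\in tW[[t]]$ put
\[
F(w)=\sum_{s=0}^{d}t^{d-s}f_s(\xi_1,\dots,\xi_i+w,\dots,\xi_n)\in W[[t]].
\]
Then $F(0)\equiv\widehat f(\xi)=0\pmod t$. For $v\in W$ and $r\geq1$, expanding the products gives
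\[
F(w+t^rv)\equiv F(w)+t^r\,\partial_i\widehat f(v)\pmod{t^{r+1}} .
\]
Indeed, any other term containing $t^rv$ also contains $w$, a second factor $t^rv$, or a factor $t^{d-s}$ with $s<d$. So if $t^r$ divides $F(w)$, Lemma \ref{onto} provides $v$ such that $t^{r+1}$ divides $F(w+t^rv)$. Starting from $w=0$ and taking $r=1,2,\dots$ in turn, we obtain a series $w\in tW[[t]]$ with $F(w)=0$.

The Laurent series algebra $W((t))$ is right-symmetric by Lemma \ref{W}. Consider the homomorphism $\varphi:A\to W((t))$ given by
\[
\varphi(x_i)=t^{-d_i}(\xi_i+w),\qquad \varphi(x_j)=t^{-d_j}\xi_j\quad(j\neq i).
\]
We have $\varphi(f)=t^{-d}F(w)=0$, and hence $\varphi(h)=0$. But the coefficient of $t^{-d(h)}$ in $\varphi(h)$ is $\widehat h(\xi)$. Thus $\widehat h\in J$. Since $\widehat h$ is homogeneous of degree at most $N$, it lies in $(\widehat f\,)$.
\end{proof}

The two theorems of \cite{KMU} on algebras with one relation correspond to two choices of the degrees. In the first theorem we assume, as usual, that computations in $k$ are effective.

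\begin{theor}\label{t1}
There is an algorithm which, given $f,h\in A$, decides whether $h\in(f)$.
\end{theor}

\begin{proof}
We may assume that $f\notin k$ and $h\neq0$. Let all $d_j=1$. Denote by $V_m$ the span of the elements $fM_1\cdots M_r$, $r\geq0$, where the $M_s$ are operators of left or right multiplication by nonempty words of total length at most $m-d(f)$.

Suppose that $h\in(f)$. By Lemma \ref{key}, $\widehat h$ is a linear combination of elements $\widehat fM_1\cdots M_r$ of degree $d(h)$. Subtracting from $h$ the same combination of the elements $fM_1\cdots M_r$, we get zero or an element of $(f)$ of smaller degree. By induction on the degree, $h\in V_{d(h)}$.

Thus $h\in(f)$ if and only if $h\in V_m$ for $m=d(h)$. This is a question of finite dimensional linear algebra, because $A_0\oplus\dots\oplus A_m$ is the space of words of length at most $m$ modulo the finitely many relations obtained by applying \eqref{rs} to subwords.
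\end{proof}

\begin{theor}[Freiheitssatz]\label{t2}
Let $f\in RS\langle x_1,\dots,x_n\rangle$ lie outside the subalgebra $RS\langle x_1,\dots,x_{n-1}\rangle$. Then this subalgebra contains no nonzero element of $(f)$.
\end{theor}

\begin{proof}
Let $0\neq h\in RS\langle x_1,\dots,x_{n-1}\rangle$ have ordinary degree $m$. Put $d_1=\dots=d_{n-1}=1$ and $d_n=m+1$. Words of degree at most $m$ do not contain $x_n$, so $d(f)>m=d(h)$. The ideal $(\widehat f\,)$ lies in degrees $\geq d(f)$. Hence $\widehat h\notin(\widehat f\,)$, and $h\notin(f)$ by Lemma \ref{key}.
\end{proof}

\section{Subalgebras with two generators and automorphisms}

Here we follow the plan of \cite{KMU}, using PBW monomials in place of Segal's basis. All $x_j$ now have degree $1$, and $\langle f,g\rangle$ denotes the subalgebra without unit generated by $f,g\in A^+$. The first lemma is due to F.~Chapoton and M.~Livernet \cite{CL}; their argument works over any field.

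\begin{lm}\label{free}
The elements $x_1,\dots,x_n$ are a basis of the right $U(A^+)$-module $A^+$.
\end{lm}

\begin{proof}
Let $M$ be the free right module with basis $e_1,\dots,e_n$, and let $\pi:M\to A^+$ be the module map with $\pi(e_j)=x_j$. Define a product on $M$ by $uv=uR_{\pi(v)}$. Then $\pi$ preserves products, and $(u,v,w)=u(R_bR_c-R_{bc})$, where $b=\pi(v)$ and $c=\pi(w)$. So $M$ is right-symmetric, and there is an algebra homomorphism $\sigma:A^+\to M$ with $\sigma(x_j)=e_j$. Checking on generators, we get $\pi\sigma=\mathrm{id}$. Hence $\sigma(ab)=\sigma(a)R_b$, that is, $\sigma$ is a module map. It follows that $\sigma\pi=\mathrm{id}$ too.
\end{proof}

\begin{lm}\label{pair}
Let $f,g\in A^+$ be nonzero and homogeneous, with $d(f)\leq d(g)$. Then $f$ freely generates $\langle f\rangle$. If $g\notin\langle f\rangle$, then $f,g$ freely generate $\langle f,g\rangle$.
\end{lm}

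\begin{proof}
Choose an ordered homogeneous basis of $A^+$ which contains a basis of $S=\langle f,g\rangle$. Regard the PBW monomials $\mu$ as commutative monomials in the basis elements, and order them first by length and then lexicographically. By Lemma \ref{free} the elements $x_j\mu$ form a basis of $A^+$; order them first by $\mu$ and then by $j$. Let a bar denote the leading monomial. By the PBW theorem, $\overline{aP}=\overline a\,\overline P$ for nonzero $a\in A^+$ and $P\in U(A^+)$, where monomials are multiplied commutatively. In particular $aP\neq0$.

Let $g\notin\langle f\rangle$. Adding to $g$ a homogeneous element of $\langle f\rangle$ of degree $d(g)$ changes neither $S$ nor the freeness of the pair. So we may assume that $\overline g$ cannot be lowered in this way.

Let $B$ be the free algebra without unit on $y,z$, with $d(y)=d(f)$ and $d(z)=d(g)$. Suppose that the map $B\to S$, $y\mapsto f$, $z\mapsto g$, has nonzero kernel. Write a nonzero homogeneous element of the kernel of least degree as $yp+zq$, with homogeneous $p,q\in U(B)$. By Remark \ref{low}, the images $P,Q\in U(S)\subseteq U(A^+)$ of $p,q$ are not both zero. Since $fP+gQ=0$, both are nonzero, and
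\[
\overline f=x_j\mu,\qquad \overline g=x_j\nu,\qquad \mu\overline P=\nu\overline Q
\]
for some $j,\mu,\nu$. The factors of $\overline P$ and $\overline Q$ lie in $S$. The factors of $\mu$ do not, as they have degree less than $d(f)$. Hence $\nu=\mu\lambda$, where $\lambda$ divides $\overline P$. The factors of $\lambda$ are elements of $S$ of degree less than $d(g)$, so they lie in $\langle f\rangle$. Thus $f\lambda$ is a homogeneous element of $\langle f\rangle$ with leading monomial $\overline g$, contrary to our assumption.

For $f$ alone, a relation of least degree would in the same way give $fP=0$ with $P\neq0$, which is impossible.
\end{proof}

\begin{theor}\label{t3}
Any two elements of a free right-symmetric algebra generate a free subalgebra.
\end{theor}

\begin{proof}
Subalgebras of $A$ are taken with the unit, so after subtracting constants we may assume that the given elements $f,g$ lie in $A^+$. It suffices to show that $\langle f,g\rangle$ is free. Suppose that both elements are nonzero and, say, $d(f)\leq d(g)$. If $\widehat g=q(\widehat f\,)$ for a homogeneous $q$ in one variable, replace $g$ by $g-q(f)$, which is zero or has smaller degree. After finitely many such steps Lemma \ref{pair} shows that the highest parts of the nonzero members of the pair are free.

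If both members are nonzero, put $d(y)=d(f)$ and $d(z)=d(g)$. For every nonzero $p(y,z)$ we have $\widehat p(\widehat f,\widehat g)\neq0$, and hence
\begin{equation}\label{deg}
p(f,g)\neq0,\qquad d\big(p(f,g)\big)=d(p).
\end{equation}
So $f,g$ are free. The same argument applies if only one member is nonzero, and if both vanish there is nothing to prove.
\end{proof}

An \emph{elementary} automorphism replaces one variable $x_i$ by $\lambda x_i+q$, where $0\neq\lambda\in k$ and $q$ does not involve $x_i$, and fixes the other variables. Products of elementary automorphisms are called \emph{tame}.

\begin{theor}\label{t4}
Every automorphism of $RS\langle x_1,x_2\rangle$ is tame. The same is true for the free algebra without unit.
\end{theor}

\begin{proof}
Let $f,g$ be the images of $x_1,x_2$. Each step in the proof of Theorem \ref{t3} composes the automorphism with an elementary one. So we may assume that $f,g\in A^+$ and that \eqref{deg} holds. Write $x_j=p_j(f,g)$. Then $d(p_j)=1$, so $x_1$ and $x_2$ are linear combinations of those elements among $f,g$ which have degree $1$. Hence $f$ and $g$ are both linear, and linear automorphisms are tame by Gaussian elimination.
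\end{proof}

\end{document}
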